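\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rb}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Adaptivity of Averaged Stochastic\\ Gradient Descent to Local Strong Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider averaged stochastic gradient descent with step size $1/(2R^2\sqrt{N})$ on a generalized self-concordant objective, such as the risk of logistic regression with features bounded by $R$. A theorem of Bach (2014) bounds the expected excess risk after $N$ iterations by $O(R^2/\mu N)$, where $\mu$ is the smallest eigenvalue of the Hessian at the minimizer. We give a short, self-contained proof of this theorem, under the same assumptions and with smaller constants. The fast rate is obtained by squaring the usual $O(1/\sqrt{N})$ bound on the average regret, taken against a point near the minimizer. The proof uses only Taylor's formula on lines and the orthogonality of martingale increments.
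\end{abstract}

\section{Introduction}

Stochastic gradient descent with averaging \citep{ruppert,polyak} minimizes a convex Lipschitz-continuous function at rate $O(1/\sqrt{N})$ in $N$ iterations. The faster rate $O(1/\mu N)$ is classically proved under $\mu$-strong convexity, which fails for logistic regression because the curvature of the risk vanishes at infinity.

The main result of \citet[Proposition~10]{bach14} is that, for a generalized self-concordant function $f$, curvature at the minimizer $\theta_\ast$ is enough, and the algorithm does not need to know it. Let $R$ bound the gradients, let $\mu$ be the smallest eigenvalue of $f''(\theta_\ast)$, and let $\alpha = R\|\theta_0-\theta_\ast\|$. With step size $1/(2R^2\sqrt{N})$, the averaged iterate $\bar\theta_N$ satisfies
\begin{equation}
\label{eq:bach}
\E f(\bar\theta_N)-f(\theta_\ast) \leq \frac{R^2}{N\mu}(5\alpha+15)^4,
\qquad
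\E\|\bar\theta_N-\theta_\ast\|^2 \leq \frac{R^2}{N\mu^2}(6\alpha+21)^4 .
\end{equation}
These are bounds in expectation, but their proof goes through moments of all orders and large deviation inequalities.

In this paper, we prove Equation~\eqref{eq:bach} directly. The textbook analysis compares the iterates with $\theta_\ast$. We compare them with $\theta_\ast-v$, where $v$ is a short vector pointing in the direction of the final error $\bar\theta_N-\theta_\ast$. The average regret against this point is still $O(1/\sqrt{N})$ (Section~\ref{sec:convex}). By self-concordance, it is also at least a constant times $\mu\|\bar\theta_N-\theta_\ast\|/R$ (Section~\ref{sec:self}). This lower bound is \emph{linear} in the error, so squaring gives the rate $O(1/N)$. The appendices contain by-products and are not needed for the proof.

\section{Stochastic Approximation Set-up}

In this section, we state the assumptions and fix a normalization.

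\subsection{Assumptions}

Let $\Hs$ be a real Hilbert space, $(\F_n)_{n\geq0}$ a filtration, and $\theta_0\in\Hs$ a deterministic starting point. The objective $f:\Hs\to\rb$ is accessed through random functions $f_n:\Hs\to\rb$, $n\geq1$. The assumptions are those of \citet{bach14}, with a constant $R>0$:
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[\textbf{(A1)}] \textbf{Regularity}: $f$ is a convex function with three derivatives.
\item[\textbf{(A2)}] \textbf{Self-concordance on lines} \citep{bach10}: for any $\theta,u\in\Hs$, the function $\varphi(t)=f(\theta+tu)$ obeys $|\varphi'''|\leq R\|u\|\varphi''$ on $\rb$.
\item[\textbf{(A3)}] \textbf{Minimizer}: some $\theta_\ast\in\Hs$ minimizes $f$.
\item[\textbf{(A4)}] \textbf{Bounded gradients}: $\|f'\|\leq R$ on $\Hs$ and, almost surely, $\|f_n'\|\leq R$ on $\Hs$.
\item[\textbf{(A5)}] \textbf{Measurability}: the sequence $(f_n)$ is adapted to $(\F_n)$.
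\item[\textbf{(A6)}] \textbf{No bias}: $\E(f_n'(\theta_{n-1})\mid\F_{n-1})=f'(\theta_{n-1})$.
\item[\textbf{(A7)}] \textbf{Recursion}: $\theta_n=\theta_{n-1}-\gamma f_n'(\theta_{n-1})$.
\end{itemize}
We fix a horizon $N\geq1$, take $\gamma=1/(2R^2\sqrt{N})$ throughout, and set $\bar\theta_N=\frac1N\sum_{k=1}^N\theta_{k-1}$. The leading example is $f_n(\theta)=\log(1+e^{-y_n\langle x_n,\theta\rangle})$ and $f=\E f_n$, for independent and identically distributed pairs with $\|x_n\|\leq R$ and $y_n\in\{-1,1\}$, whenever the minimum is attained.

\subsection{Normalization}
\label{sec:norm}

Replace $f$ by $\theta\mapsto f(\theta_\ast+\theta/R)-f(\theta_\ast)$, do the same for $f_n$, and replace $\theta_n$ by $R(\theta_n-\theta_\ast)$. The assumptions then hold with constant $1$ and step size $\gamma R^2$, and the Hessian is divided by $R^2$. Thus, in all lemmas and proofs, we assume that
\[
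R=1,\qquad \theta_\ast=0,\qquad f(0)=0,\qquad 2\gamma=1/\sqrt{N},\qquad \alpha=\|\theta_0\|.
\]
Convexity then gives $0\leq f(\theta)\leq\langle f'(\theta),\theta\rangle$ for all $\theta$.

\section{Related Work}

In this section, we first describe the existing proof, and then the sources of the ideas we use.

\subsection{The Existing Proof}

\citet{bach14} proceeds in four steps:
\begin{itemize}
\setlength{\itemsep}{1pt}
\item[(a)] bound all moments of the excess risk and of the iterates;
\item[(b)] bound all moments of $\|f'(\bar\theta_N)\|$, using the Burkholder--Rosenthal--Pinelis inequality;
\item[(c)] turn both families of moment bounds into tail bounds;
\item[(d)] apply a strong convexity inequality on the event where $f'(\bar\theta_N)$ is small, integrate the tails over three ranges, and treat small values of $\mu\sqrt{N}$ separately.
\end{itemize}
\citet{bm13} shortened step (a), and the resulting proof is the simplest one we know of. Our argument needs only second moments. Steps (b), (c) and (d) are replaced by a deterministic inequality that is valid on the whole space.

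Step (b) also relies on the inequality
\begin{equation}
\label{eq:mixed}
\|f'(\theta)-f''(\theta_\ast)(\theta-\theta_\ast)\|\leq R\,[f(\theta)-f(\theta_\ast)]
\end{equation}
\citep[Lemma~14]{bach14}, which is derived from the bound $|f'''(\theta)[z,u,u]|\leq R\|z\|\langle u,f''(\theta)u\rangle$ on mixed derivatives. This bound is immediate for logistic regression. However, neither it nor Equation~\eqref{eq:mixed} follows from \textbf{(A1-3)}, as we show in Appendix~\ref{app:mixed}. We use \textbf{(A2)} only on lines, and so obtain the theorem under its stated assumptions.

\subsection{Other Analyses of Averaging}

Comparing the gradient with its linearization at $\theta_\ast$ and then averaging goes back to \citet{polyak}. The argument closest to ours is that of \citet{pesme}, for regression with the absolute loss and Gaussian features. They bound the error of the average of an arbitrary sequence, in the Hessian norm, by the averages of $f'(\theta_k)$ and $\langle f'(\theta_k),\theta_k-\theta_\ast\rangle$, and then control the second moment of each. We follow the same plan. Their first step uses an explicit formula, in which $f'(\theta)$ is a scalar multiple of $f''(\theta_\ast)(\theta-\theta_\ast)$. Our Lemma~\ref{lem:key} needs no such structure, and we control both averages by a single regret bound.

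\citet{gadat} obtain the optimal leading term of the mean squared error for a class of problems that includes logistic regression. They use step sizes proportional to $n^{-\beta}$ with $\beta\in(1/2,1)$, and their remainder term has an unspecified constant, so their result does not give Equation~\eqref{eq:bach}.

\subsection{Regret Bounds}

The telescoping sum in Section~\ref{sec:convex} is the regret bound for online gradient descent \citep{zinkevich}. Its supremum over a ball of comparison points is a gap function in the sense of \citet{nesterov}. Choosing the comparison point in hindsight is also how \citet{cutkosky} bound averaged gradients in non-convex optimization.

\section{Analysis Without Strong Convexity}
\label{sec:convex}

In this section, we bound the average linearized regret against the worst point in a small ball around the minimizer:
\[
W=\sup_{\|v\|\leq 1/8}\ \frac1N\sum_{k=1}^N\langle f'(\theta_{k-1}),\theta_{k-1}+v\rangle .
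\]
Taking $v=0$ and using convexity shows that $0\leq f(\bar\theta_N)\leq W$. The next lemma is the only probabilistic step of the proof.

\begin{lemma}
\label{lem:regret}
Under \textbf{(A1)} and \textbf{(A3-7)}, we have $\E W^2\leq(\alpha+1)^4/N$.
\end{lemma}

\begin{proof}
The noise $\xi_k=f'(\theta_{k-1})-f_k'(\theta_{k-1})$ satisfies $\E(\xi_k\mid\F_{k-1})=0$. Since a variance is at most a second moment, it also satisfies $\E(\|\xi_k\|^2\mid\F_{k-1})\leq1$. For $0\leq n\leq N$, define the bounded martingales
\[
M_n=\frac1{\sqrt N}\sum_{k=1}^n\langle\xi_k,\theta_{k-1}\rangle,
\qquad
S_n=\frac1{\sqrt N}\sum_{k=1}^n\xi_k .
\]
Almost surely, for all $v\in\Hs$ at once, expanding the square gives
\[
\|\theta_k+v\|^2\leq\|\theta_{k-1}+v\|^2-2\gamma\langle f'(\theta_{k-1})-\xi_k,\theta_{k-1}+v\rangle+\gamma^2 .
\]
We sum over $k\leq n$, and use $2\gamma=1/\sqrt N$ and $n\gamma^2\leq1/4$:
\begin{equation}
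\label{eq:telescope}
\|\theta_n+v\|^2+\frac1{\sqrt N}\sum_{k=1}^n\langle f'(\theta_{k-1}),\theta_{k-1}+v\rangle
\leq\|\theta_0+v\|^2+\frac14+M_n+\langle S_n,v\rangle .
\end{equation}
For $v=0$, the sum on the left is non-negative, so $\E\|\theta_n\|^2\leq\alpha^2+\frac14$. By orthogonality of martingale increments, $\E M_N^2\leq\alpha^2+\frac14$ and $\E\|S_N\|^2\leq1$. For $n=N$, the supremum over $\|v\|\leq1/8$ in Equation~\eqref{eq:telescope} gives
\begin{equation}
\label{eq:W}
0\leq\sqrt N\,W\leq\big(\alpha+\tfrac18\big)^2+\tfrac14+|M_N|+\tfrac18\|S_N\| .
\end{equation}
By the triangle inequality in $L^2$,
\[
(N\,\E W^2)^{1/2}\leq\big(\alpha+\tfrac18\big)^2+\tfrac14+\big(\alpha+\tfrac12\big)+\tfrac18\leq(\alpha+1)^2 . \qedhere
\]
\end{proof}

\section{Self-Concordance Analysis With Local Strong Convexity}
\label{sec:self}

In this section, we show that $W$ controls the error of $\bar\theta_N$. Let $H=f''(\theta_\ast)$, and assume that $\langle u,Hu\rangle\geq\mu\|u\|^2$ for all $u$, with $\mu>0$. We use the Hessian norm, scaled so that it dominates the norm of $\Hs$:
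\[
\|u\|_H=\sqrt{\langle u,Hu\rangle/\mu}\ \geq\ \|u\| .
\]

The first lemma is a variant, without exponentials, of the Taylor bounds of \citet{bach10}. It is our only use of \textbf{(A2)}.

\begin{lemma}
\label{lem:taylor}
Assume \textbf{(A1-2)}. For $\theta,u\in\Hs$, let $D=f(\theta+u)-f(\theta)-\langle f'(\theta),u\rangle$. Then
\[
\big|2D-\langle u,f''(\theta)u\rangle\big|\leq\|u\|\,D .
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=f(\theta+tu)$. By \textbf{(A2)}, $\varphi'''$ is bounded on $[0,1]$. Taylor's formula with integral remainder, used twice, gives
\[
|2D-\varphi''(0)|=\Big|\int_0^1(1-t)^2\varphi'''(t)\,dt\Big|
\leq\|u\|\int_0^1(1-t)\varphi''(t)\,dt=\|u\|\,D . \qedhere
\]
\end{proof}

At $\theta=0$, the lemma implies that, for all $u\in\Hs$,
\begin{equation}
\label{eq:origin}
\big|2f(u)-\mu\|u\|_H^2\big|\leq\|u\|_H\,f(u) .
\end{equation}
Rearranging, we get
\begin{equation}
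\label{eq:growth}
f(u)\geq\frac{\mu\|u\|_H^2}{2+\|u\|_H}\ \text{ for all } u,
\qquad
f(u)\leq\mu\|u\|_H^2\ \text{ if } \|u\|_H\leq1 .
\end{equation}

The second lemma bounds each term of the regret from below by a linear function of the iterate. Such a bound passes to the average without any loss.

\begin{lemma}
\label{lem:key}
Assume \textbf{(A1-3)}. For all $\theta\in\Hs$ and all $v$ such that $\|v\|_H\leq1/8$,
\[
\langle H\theta,v\rangle\leq\langle f'(\theta),\theta+v\rangle .
\]
\end{lemma}

\begin{proof}
Let $r=\|\theta\|_H$. Both sides vanish if $r=0$.

If $r\geq1/2$, then convexity, Equation~\eqref{eq:growth} and the Cauchy--Schwarz inequality give
\[
\langle f'(\theta),\theta+v\rangle\geq f(\theta)-f(-v)\geq\frac{\mu r}{5}-\frac{\mu}{64}\geq\frac{\mu r}{8}\geq\langle H\theta,v\rangle .
\]

If $0<r<1/2$, we estimate one finite difference in two ways. Let $z=8rv$ and
\[
\Delta=f(\theta+z)-f(\theta-z),\qquad \Sigma=f(\theta+z)+f(\theta-z).
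\]
We have $\|z\|_H\leq r$ and $\|\theta\pm z\|_H\leq2r\leq1$. Hence $\Sigma\leq4\mu r^2$, by Equation~\eqref{eq:growth} and the parallelogram identity. Applying Equation~\eqref{eq:origin} to $u=\theta\pm z$ and subtracting, we get
\[
|2\Delta-4\langle H\theta,z\rangle|\leq2r\Sigma .
\]
Applying Lemma~\ref{lem:taylor} at $\theta$ to $u=\pm z$ and subtracting, so that the terms $\langle z,f''(\theta)z\rangle$ cancel, we get
\[
|2\Delta-4\langle f'(\theta),z\rangle|\leq r\,[\Sigma-2f(\theta)]\leq r\Sigma .
\]
Thus $4\langle H\theta-f'(\theta),z\rangle\leq3r\Sigma\leq12\mu r^3$. Dividing by $32r$ and using Equation~\eqref{eq:growth},
\[
\langle H\theta-f'(\theta),v\rangle\leq\frac{3\mu r^2}{8}\leq\frac{\mu r^2}{2+r}\leq f(\theta)\leq\langle f'(\theta),\theta\rangle . \qedhere
\]
\end{proof}

We can now prove the main result, which we state in the original units.

\begin{proposition}
\label{prop:main}
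Assume \textbf{(A1-7)}, with $\gamma=1/(2R^2\sqrt N)$, and let $\mu>0$ satisfy $f''(\theta_\ast)\succcurlyeq\mu I$. Then
\begin{align*}
\E f(\bar\theta_N)-f(\theta_\ast)&\leq\frac{36R^2}{N\mu}\big(R\|\theta_0-\theta_\ast\|+1\big)^4,\\
\E\|\bar\theta_N-\theta_\ast\|^2&\leq\frac{64R^2}{N\mu^2}\big(R\|\theta_0-\theta_\ast\|+1\big)^4 .
\end{align*}
\end{proposition}

\begin{proof}
Let $v=\bar\theta_N/(8\|\bar\theta_N\|_H)$, with $v=0$ if $\bar\theta_N=0$. Then $\|v\|\leq\|v\|_H\leq1/8$. Averaging Lemma~\ref{lem:key} over $\theta_0,\dots,\theta_{N-1}$ gives
\[
\frac{\mu}{8}\|\bar\theta_N\|_H=\langle H\bar\theta_N,v\rangle\leq W .
\]
Together with Equation~\eqref{eq:origin} and $f(\bar\theta_N)\leq W$, this yields
\begin{equation}
\label{eq:pathwise}
\|\bar\theta_N\|^2\leq\frac{64W^2}{\mu^2},
\qquad
f(\bar\theta_N)\leq\frac12\|\bar\theta_N\|_H\big[\mu\|\bar\theta_N\|_H+f(\bar\theta_N)\big]\leq\frac{36W^2}{\mu}.
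\end{equation}
We take expectations and apply Lemma~\ref{lem:regret}. Undoing the normalization of Section~\ref{sec:norm} replaces $\mu$ by $\mu/R^2$ and $\bar\theta_N$ by $R(\bar\theta_N-\theta_\ast)$, which gives the result.
\end{proof}

Some comments on this result follow.
\begin{itemize}
\item[--] Since $36$ and $64$ are less than $3^4$, both bounds of Equation~\eqref{eq:bach} hold with the smaller factor $(3\alpha+3)^4$, for every $N\geq1$ and every $\mu>0$.

\item[--] Equation~\eqref{eq:pathwise} holds for any points $\theta_0,\dots,\theta_{N-1}$, however they are produced. The algorithm enters only through Lemma~\ref{lem:regret}.

\item[--] Assumption \textbf{(A4)} can be weakened to $\E(\|f_n'(\theta_{n-1})\|^4\mid\F_{n-1})\leq R^4$, with the same constants. The martingales remain square-integrable, and the term $\frac14$ in Equation~\eqref{eq:telescope} becomes $\gamma^2\sum_{k\leq n}\|f_k'(\theta_{k-1})\|^2$, whose $L^2$ norm is at most $\frac14$.

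\item[--] Any moment bound on $W$ can be inserted in Equation~\eqref{eq:pathwise}. In Appendix~\ref{app:moments}, this gives the bound on the $p$-th moment of the excess risk conjectured by \citet[Section~5]{bach14}.

\item[--] \citet[Section~5]{bach14} also asks whether the fourth power of $R\|\theta_0-\theta_\ast\|$ can be lowered. For this algorithm and this step size, it cannot (Appendix~\ref{app:sharp}).
\end{itemize}

\section{Conclusion}

We have derived the adaptivity of averaged stochastic gradient descent from two facts: (a) its average regret is $O(1/\sqrt N)$, uniformly over a ball around the minimizer, and (b) under self-concordance, this regret dominates the distance from the averaged iterate to the minimizer. Fact (b) is deterministic. Extending the result to decaying step sizes, or to other online methods, therefore only requires a bound on the second moment of $W$ for those methods.

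\appendix

\section{Higher-Order Moments}
\label{app:moments}

In this appendix, we write $\|X\|_{L^q}=(\E\|X\|^q)^{1/q}$. We use the following inequality \citep[Theorem~2.1]{rio}: if $q\geq2$ and $X_1,\dots,X_n$ are real martingale increments in $L^q$, then
\begin{equation}
\label{eq:rio}
\Big\|\sum_{k=1}^nX_k\Big\|_{L^q}^2\leq(q-1)\sum_{k=1}^n\|X_k\|_{L^q}^2 .
\end{equation}

\begin{proposition}
Under the assumptions of Proposition~\ref{prop:main}, for every real $p\geq1$,
\[
\E\big[f(\bar\theta_N)-f(\theta_\ast)\big]^p\leq\Big[\frac{36R^2}{N\mu}\big(R\|\theta_0-\theta_\ast\|+4\sqrt p\,\big)^4\Big]^p .
\]
\end{proposition}

\begin{proof}
Let $q=2p$, $B=\max_{n\leq N}\|\theta_n\|_{L^{2q}}$ and $C=\max_{n\leq N}\|S_n\|_{L^{2q}}$. Both are finite by \textbf{(A4)}. Since $\|\xi_k\|\leq2$, Equation~\eqref{eq:rio} gives $\|M_n\|_{L^q}\leq2\sqrt q\,B$. Equation~\eqref{eq:telescope} with $v=0$ then gives $B^2\leq\alpha^2+\frac14+2\sqrt q\,B$, so $B\leq\alpha+\frac12+2\sqrt q$.

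In the same way, the expansion $\|S_n\|^2\leq4+\frac{2}{\sqrt N}\sum_{k\leq n}\langle\xi_k,S_{k-1}\rangle$ gives $C^2\leq4+4\sqrt q\,C$, so $C\leq2+4\sqrt q$. By Equation~\eqref{eq:W},
\begin{align*}
\sqrt N\,\|W\|_{L^q}&\leq\big(\alpha+\tfrac18\big)^2+\tfrac14+2\sqrt q\,B+\tfrac18C\\
&\leq\alpha^2+\big(2\sqrt q+\tfrac14\big)\alpha+4q+\tfrac32\sqrt q+\tfrac{33}{64}
\ \leq\ (\alpha+4\sqrt p\,)^2 .
\end{align*}
It remains to raise the second bound of Equation~\eqref{eq:pathwise} to the power $p$ and take expectations.
\end{proof}

\section{Two Examples}

\subsection{The Fourth Power Is Necessary}
\label{app:sharp}

On $\Hs=\rb$, take $f_n(\theta)=f(\theta)=2\log\cosh(\theta/2)$. Then $f'(\theta)=\tanh(\theta/2)$ and $f'''=-f'f''$, so the assumptions hold with $R=1$, $\theta_\ast=0$ and $\mu=1/2$. Let $\theta_0=\alpha\geq2$ and $N\geq\alpha^4$, so that $N\gamma\geq\alpha$. For $\theta\geq0$, we have $0\leq f'(\theta)\leq\min\{1,\theta\}$. Hence $\theta_k\geq\max\{\alpha-k\gamma,0\}$ for all $k$, and
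\[
\bar\theta_N\geq\frac1N\int_0^{\alpha/\gamma}(\alpha-\gamma t)\,dt=\frac{\alpha^2}{\sqrt N}.
\]
Thus $|\bar\theta_N|^2\geq\alpha^4/N$. Since $f$ increases on $\rb_+$, Equation~\eqref{eq:growth} also gives $f(\bar\theta_N)\geq f(\alpha^2/\sqrt N)\geq\alpha^4/(6N)$.

\subsection{Self-Concordance on Lines and Mixed Derivatives}
\label{app:mixed}

We show that Equation~\eqref{eq:mixed} can fail by an arbitrarily large factor under \textbf{(A1-3)}. For $\varepsilon>0$, define a convex function $h$ by $h(0)=h'(0)=0$ and $h''(s)=\varepsilon[1+\sin(s/\varepsilon)]$. On $\rb^2$, let
\[
f(x,y)=2x^2+2\varepsilon^3y^2+h(x+\varepsilon y),
\]
which is convex and minimized at $0$. Since $|h'''|\leq1$, on any line with direction $u=(a,b)$ we have
\[
|\varphi'''|\leq|a+\varepsilon b|^3\leq4|a|^3+4\varepsilon^3|b|^3\leq\|u\|(4a^2+4\varepsilon^3b^2)\leq\|u\|\varphi'' .
\]
So \textbf{(A2)} holds with $R=1$. Now take $\theta=(0,y)$ and let $y\to0$. The first coordinate of $f'(\theta)-f''(0)\theta$ is $h'(\varepsilon y)-\varepsilon y\,h''(0)\sim\frac12\varepsilon^2y^2$, whereas $f(\theta)\sim\frac52\varepsilon^3y^2$. Their ratio tends to $1/(5\varepsilon)$.

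\end{document}
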